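# Linear orbits of maximal degree and their boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a connected reductive group act linearly on a projective space. We determine the closure of a general orbit: it consists of the orbit and of the points that share a limit with it along opposite one-parameter subgroups. When the general stabilizer is finite, we prove that an arbitrary orbit has the largest possible predegree if and only if its boundary obeys the same rule. For a general hypersurface of large degree in $\mathbb P^n$, $n\ge3$, we find a boundary component whose general point no one-parameter subgroup reaches, and we compute the multiplicity along it. For surfaces in $\mathbb P^3$ we obtain all boundary components with their multiplicities, and we characterize the surfaces of maximal predegree.

## §0. Introduction

A reductive group acting linearly on a projective space moves each point along its *linear orbit*. The basic example is the set of projective translates of a hypersurface. One would like to know which points lie in the closure of an orbit, and how the degree of this closure depends on the orbit. The natural measure of degree is the *predegree*: the degree of the closure times the order of the stabilizer, or $0$ if the stabilizer is infinite.

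Call a point $w$ *opposite* to $v$ if
$$\lim_{t\to0}\lambda(t)\,gv=\lim_{t\to\infty}\lambda(t)\,hw$$
for some translates $gv$, $hw$ and some nontrivial one-parameter subgroup $\lambda$. Our two main results hold for every connected reductive group (§1).

- In every representation, the closure of the orbit of a general point $v$ consists exactly of the orbit and the points opposite to $v$ (Theorem 1.2).
- If the general stabilizer is finite, an arbitrary point $v$ has maximal predegree if and only if the boundary of its orbit is the closure of the set of points opposite to $v$ (Theorem 1.3).

In §2 we apply these results to hypersurfaces, and we compute multiplicities of the orbit closure along its boundary. Aluffi and Faber mention this invariant in [3] as a further goal of the study of linear orbits.

For points on a line and for plane curves, both the degree and the boundary of every orbit are known from their work [1–5], where the question of limits is traced back to Ghizzetti. Much less is known in higher dimension. Deopurkar, Patel and Tseng [8] compute the degree for a general cubic surface, and a substantial part of their proof consists of showing that particular surfaces are not limits of it. Hüttenhain and Lairez [10] determine the boundary for the $3\times3$ determinant. Popov [16] gives an algorithm deciding whether one given orbit lies in the closure of another.

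The closest result to ours is the generalized Hilbert–Mumford criterion of Biaggi, Chang, Draisma and Rupniewski [7, Proposition 6]. It states that, in an affine variety, having opposite limits is *necessary* for lying in an orbit closure. Lemma 1.1 below is their argument, applied to a moving point. The condition is not sufficient. The new points here are that it is sufficient for general orbits, and that its failure is detected exactly by the predegree. The proof of the second point is modeled on Bernstein's criterion for a system of Laurent polynomials to have the expected number of roots [6]. Lee, Patel and Tseng [13] observed the underlying phenomenon for plane quartics: when a quartic acquires a hyperflex, a second orbit splits off.

We do not give a formula for the maximal predegree. Our description of the boundary holds in all dimensions, but we sort it completely into irreducible components only for surfaces. We work over $\mathbb C$.

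## §1. Limits in an arbitrary representation

### §1.1 Opposite points

Let $G\subset \mathrm{GL}(V)$ be a connected reductive group containing the scalars. Let $\mathrm PG$ be its image in $\mathrm{PGL}(V)$, and put $r=\dim \mathrm PG$. For $v\ne0$, let $O_v\subset\mathbb PV$ be the orbit of $[v]$, let $\partial O_v=\overline O_v\smallsetminus O_v$, and let $\delta(v)$ be the predegree. Stabilizers of points of $\mathbb PV$ are taken in $\mathrm PG$.

One-parameter subgroups $\lambda$ of $G$ are always assumed non-scalar. Such a subgroup gives a weight decomposition
$$V=\bigoplus_i V_i=V_-\oplus V_0\oplus V_+,$$
and we write $u_i$, $u_\pm$ for the components of a vector $u$. It also gives opposite parabolic subgroups $P=LU$ and $P^-=LU^-$. Here $L$ preserves weights, while $U$ adds terms of higher weight and $U^-$ adds terms of lower weight. Put
$$Z_\lambda(v)=\{g\in G:(gv)_-=0\}.$$
This set is stable under left multiplication by $P$. We call the coset $Pg$ the *flag* of $g$.

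A *presentation* of a nonzero vector $w$ is a quadruple $(\lambda;h,g,\eta)$ such that
$$w=h\big((gv)_0+\eta\big),\qquad h\in G,\quad g\in Z_\lambda(v),\quad \eta\in V_- .$$
Let $B(v)\subset\mathbb PV$ be the set of points having a presentation. We may multiply $\lambda$ by scalars so that a given fixed point has weight $0$. Hence the set $\mathrm{Opp}(v)$ of points opposite to $[v]$ consists of those having a presentation with $(gv)_0\ne0$.

Up to conjugation only finitely many decompositions $V_-\oplus V_0\oplus V_+$ occur, since a maximal torus has finitely many weights on $V$. So $B(v)$ and $\mathrm{Opp}(v)$ are finite unions of explicit families.

Choose a projective compactification $\overline{\mathrm PG}$ of $\mathrm PG$. Let
$$\Gamma\subset\overline{\mathrm PG}\times\mathbb PV\times\mathbb PV$$
be the closure of the set of triples $(\gamma,[v],\gamma[v])$. Let $\partial\Gamma$ be the part of $\Gamma$ lying over $\overline{\mathrm PG}\smallsetminus \mathrm PG$.

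**Lemma 1.1.**

1. *A point $[w]$ lies in $B(v)$ if and only if $([v],[w])$ lies in the image of $\partial\Gamma$.*
2. *$B(v)$ is the closure of $\mathrm{Opp}(v)$, and it contains $\partial O_v$.*
3. *The condition $\dim B(v)\ge r$ is closed in $[v]$.*

*Proof.* We use the Cartan decomposition [11]: every element of $G(\mathbb C((t)))$ has the form $h(t)\lambda(t)g(t)$, with $h,g\in G(\mathbb C[[t]])$ and $\lambda:\mathbb C^*\to G$ a homomorphism.

A point of $\partial\Gamma$ is the limit of an arc $(\gamma(t),[v(t)],\gamma(t)[v(t)])$ with $v(0)=v$. Write $\gamma=h\lambda g$. Since $\gamma$ has no limit in $\mathrm PG$, the subgroup $\lambda$ is not scalar. After multiplying $\lambda$ by a power of $t$, we may assume that $\gamma(t)v(t)$ has a nonzero limit $w$. Then
$$\big(h(0)^{-1}w\big)_i=\lim_{t\to0}t^i\big(g(t)v(t)\big)_i .$$
The right side is $0$ for $i>0$ and is $(g(0)v)_0$ for $i=0$. For $i<0$ it can exist only if $(g(0)v)_i=0$. This gives a presentation of $w$.

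Conversely, given a presentation, put $v(t)=v+g^{-1}\lambda(t)^{-1}\eta$. Then $v(t)\to v$ and $h\lambda(t)g\,v(t)\to w$. This proves (1).

It follows that the sets $B(v)$ are the fibers of a closed subset of $\mathbb PV\times\mathbb PV$. This gives (3), and it shows that $B(v)$ is closed. By (1), $B(v)$ contains $\partial O_v$.

Finally, suppose that $(gv)_0=0$ in a presentation, and let $k>0$ be the lowest weight occurring in $gv$. Then $[h(\varepsilon(gv)_k+\eta)]$ is opposite to $[v]$ for $\varepsilon\ne0$, and it tends to $[w]$ as $\varepsilon\to0$. ∎

### §1.2 The closure of a general orbit

Consider the map
$$\pi_\lambda:G\to V_-,\qquad g\mapsto(gv)_-,$$
whose zero fiber is $Z_\lambda(v)$. We call $v$ *proper* if each $Z_\lambda(v)$ is empty or has pure codimension $\dim V_-$. We call $v$ *transversal* if each $\pi_\lambda$ is a submersion along $Z_\lambda(v)$.

**Theorem 1.2.** *A general vector is transversal, and therefore proper. If $v$ is proper, then*
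$$\overline O_v=O_v\cup\mathrm{Opp}(v),$$
*and $\mathrm{Opp}(v)$ is closed of dimension less than $r$. In particular, if $v$ is proper and has finite stabilizer, then $\partial O_v=\mathrm{Opp}(v)$.*

*Proof.* The pairs $(g,v)$ with $(gv)_-=0$ form a vector bundle over $G$. By generic smoothness, its projection to $V$ is a submersion over a general $v$. This says precisely that $\pi_\lambda$ is a submersion along $Z_\lambda(v)$. Only finitely many $\lambda$ need be considered, so a general vector is transversal.

Now let $v$ be proper and let $(\lambda;h,g,\eta)$ be a presentation of $w$. Near $g$, the fibers of $\pi_\lambda$ have dimension $\dim G-\dim V_-$. By the open mapping theorem, $\pi_\lambda$ is open there in the classical topology. Since $\lambda(t)^{-1}\eta\to0$ as $t\to0$, there are sequences $t_j\to0$ and $g_j\to g$ with
$$(g_jv)_-=\lambda(t_j)^{-1}\eta .$$
Therefore
$$\lambda(t_j)g_jv=\eta+(g_jv)_0+\lambda(t_j)(g_jv)_+\ \longrightarrow\ \eta+(gv)_0 .$$
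So $B(v)\subset\overline O_v$, and Lemma 1.1 gives $\overline O_v=O_v\cup B(v)$.

Next we show that $B(v)=\mathrm{Opp}(v)$. Suppose that $(gv)_0=0$, and let $\eta_k$ be the nonzero component of $\eta$ of highest weight. By openness there are $g'\in G$ and $\varepsilon\ne0$ with $(g'v)_-=\varepsilon\eta_k$. Then
$$\lim_{t\to0}\lambda(t)[g'v]=[\eta_k]=\lim_{t\to\infty}\lambda(t)[\eta],$$
so $[w]$ is opposite to $[v]$.

It remains to bound the dimension. Fix $\lambda$ and put
$$Y=\{(gv)_0+\eta: g\in Z_\lambda(v),\ \eta\in V_-\}.$$
On $Z_\lambda(v)$, the map $g\mapsto(gv)_0$ is invariant under left multiplication by $\lambda(\mathbb C^*)U$. Hence
$$\dim Y\le\dim Z_\lambda(v)-\dim U-1+\dim V_-=\dim G-\dim U-1 .$$
The set $Y$ is stable under $P^-$, and $\dim G/P^-=\dim U$. So the cone $G\cdot Y$ has dimension at most $\dim G-1=r$, and its projectivization has dimension less than $r$. ∎

### §1.3 Orbits of maximal predegree

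**Theorem 1.3.** *Assume that a general point of $\mathbb PV$ has finite stabilizer, and let $\delta_{\max}$ be its predegree. Then $\delta(v)\le\delta_{\max}$ for every $v\neq0$, and the following are equivalent:*

(a) $\delta(v)=\delta_{\max}$;

(b) *$\partial O_v$ is the closure of $\mathrm{Opp}(v)$;*

(c) $\dim\mathrm{Opp}(v)<r$.

For example, if $G$ is a torus, (c) says that the weights occurring in $v$ have the same convex hull as the weights of $V$. This agrees with the formula for the degree of a toric variety as a volume.

For a binary form of degree $d\ge3$ with distinct roots, the opposite points are the translates of $x^{d-1}y$ and $x^d$. A form with a root of multiplicity exactly two is also opposite to $x^{d-2}(y^2-x^2)$, which has finite stabilizer. Its predegree therefore drops, in agreement with [1].

*Proof of Theorem 1.3.* Let $\mathbb G$ be the Grassmannian of linear subspaces $\Lambda\subset\mathbb PV$ of codimension $r$. Consider
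$$I=\{(\gamma,[v],[w],\Lambda)\in\Gamma\times\mathbb G:[w]\in\Lambda\}$$
and the map $q:I\to\mathbb PV\times\mathbb G$ that records $([v],\Lambda)$. The variety $I$ is a Grassmann bundle over $\Gamma$. It is irreducible and projective, it has the same dimension as $\mathbb PV\times\mathbb G$, and it is nonsingular where $\gamma\in \mathrm PG$.

Call $\Lambda$ *good* for $v$ if it misses $\partial O_v$ and is transversal to $O_v$. When $\dim O_v<r$, this means that $\Lambda$ misses $\overline O_v$. A general $\Lambda$ is good.

For good $\Lambda$, the fiber $q^{-1}([v],\Lambda)$ contains exactly $\delta(v)$ points with $\gamma\in \mathrm PG$. These are reduced, so $q$ is étale at each of them. In particular $\deg q=\delta_{\max}$. By Lemma 1.1, the fiber has further points if and only if $\Lambda$ meets $B(v)$.

If there are no further points, then $q$ is an unramified covering near $([v],\Lambda)$, and $\delta(v)=\delta_{\max}$. Otherwise the fiber has more than $\delta(v)$ connected components. The target of $q$ is normal, so Stein factorization shows that no fiber has more than $\deg q$ connected components. Thus $\delta(v)<\delta_{\max}$ in this case. We have proved the inequality, and also that for every good $\Lambda$
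$$\delta(v)=\delta_{\max}\iff\Lambda\cap B(v)=\emptyset. \tag{1}$$

Taking $\Lambda$ general in (1) shows that (a) and (c) are equivalent. Clearly (b) implies (c).

Assume (a), and suppose that some $[w]\in B(v)$ lies outside $\overline O_v$. The hyperplanes through $[w]$ cut a base-point-free system on $\overline O_v$. By Bertini's theorem, $r$ general such hyperplanes intersect in a good $\Lambda$. This contradicts (1), so $B(v)\subset\overline O_v$.

By (c), the invariant set $B(v)$ has dimension less than $r=\dim O_v$, so it does not meet $O_v$. With Lemma 1.1 this gives $B(v)=\partial O_v$, which is (b). ∎

### §1.4 Multiplicity along the boundary

An orbit with finite stabilizer is affine, so its boundary has pure codimension one in its closure. Presentations also describe the branches of $\overline O_v$ along the boundary.

**Proposition 1.4.** *Let $v$ be transversal with trivial stabilizer. Let $\mathcal D$ be a component of $\partial O_v$, and let $[w]$ be a general point of $\mathcal D$. Suppose that there is a one-parameter subgroup $\lambda$ with the following properties.*

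1. *In every presentation of $w$, the subgroup is conjugate to a positive integer multiple of $\lambda$.*
2. *For each flag occurring in a presentation with subgroup $\lambda$, and for some $g$ with this flag, the pairs $(h,\eta)$ completing $(\lambda,g)$ to a presentation of $w$ form a connected set.*
3. *Each such flag occurs in a presentation for which $\eta_{-1}=0$ and $h(gv)_1$ is not tangent at $w$ to the cone over $\mathcal D$.*

*Then the multiplicity of $\overline O_v$ along $\mathcal D$ is the number of these flags.*

*Proof.* Let $\nu:N\to\overline O_v$ be the normalization. Since $[w]$ is general, $N$ is nonsingular at each point over $[w]$. Moreover, $\nu$ maps the boundary divisor through such a point locally isomorphically onto $\mathcal D$.

Put
$$M=\{(h,g,t,\eta)\in G\times G\times\mathbb C\times V_-:\ (gv)_-=\lambda(t)^{-1}\eta\},$$
$$\Psi(h,g,t,\eta)=h\big(\eta+(gv)_0+\lambda(t)(gv)_+\big).$$
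Both $\lambda(t)^{-1}\eta$ and $\lambda(t)(gv)_+$ are polynomials in $t$ that vanish at $0$. For $t\ne0$ we have $\Psi=h\lambda(t)gv$. The points with $t=0$ and $\Psi=w$ are the presentations of $w$ with subgroup $\lambda$.

By transversality, $M$ is smooth over the $t$-line near $t=0$. So, near these presentations, $[\Psi]$ is a morphism from a nonsingular variety which sends a dense open set into $O_v$. It therefore lifts to $N$. In this way each presentation determines a point of $\nu^{-1}[w]$.

Every point of $\nu^{-1}[w]$ is obtained. Indeed, it is the limit of an arc in $O_v$. By the proof of Lemma 1.1 and hypothesis (1), this arc has the form $h(t)\lambda(t^k)g(t)[v]$ and comes from an arc in $M$.

The connected group $P=LU$ acts on the presentations of $w$ by
$$(h,g,\eta)\mapsto(hl^{-1},\,lug,\,l\eta),\qquad l\in L,\ u\in U.$$
By (2), the presentations with a given flag thus form a connected set. They determine a single point of the finite set $\nu^{-1}[w]$.

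Different flags determine different points. To see this, let $W$ be the dual of $\bigwedge^{\dim U}\mathfrak g$, and let $W'$ be the sum of all its weight spaces except the lowest. The stabilizer of $W'$ is $P$. The limit of $h(t)\lambda(t)g(t)$ in $\mathbb P\,\mathrm{End}(W)$ has kernel $g(0)^{-1}W'$, so it determines the flag of $g(0)$. Since $O_v\cong \mathrm PG$, we have a rational map $N\dashrightarrow\mathbb P\,\mathrm{End}(W)$. This map is regular in codimension one, hence at the points over $[w]$, and it separates those with different flags.

Finally, at a presentation with $\eta_{-1}=0$ the vector $\partial/\partial t$ is tangent to $M$, and its image under $d\Psi$ is $h(gv)_1$. By (3), the image of $d\nu$ is strictly larger than the tangent space to $\mathcal D$. So $\nu$ is an immersion at every point over $[w]$, and each such point contributes $1$ to the multiplicity. ∎

## §2. Linear orbits of hypersurfaces

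### §2.1 Weights and scrolls

Now let $V$ be the space of forms of degree $d\ge3$ in $x_0,\dots,x_n$, and let $\mathrm PG=\mathrm{PGL}(n+1)$. Thus $r=n^2+2n$. We write $O_X$ and $B(X)$ for the sets attached to an equation of a hypersurface $X$. In the degrees considered in the theorems below, a general hypersurface and its general hyperplane section have trivial stabilizer (see [14]; for plane curves this is classical).

We set $x_0=1$. A polynomial of degree $k<d$ then stands for its hypersurface together with the hyperplane at infinity counted $d-k$ times.

Up to conjugation, $\lambda$ gives the monomial $x_1^{e_1}\cdots x_n^{e_n}$ the weight $\sum a_ie_i-m$, where
$$0\le a_1\le\dots\le a_n,\qquad a_n>0.$$
We call $\sum a_ie_i$ the *weighted degree*, and we write $f_j$ for the part of weighted degree $j$ of a polynomial $f$. The points of $B(X)$ are the translates of the nonzero polynomials
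$$w=f_m+(\text{arbitrary terms of weighted degree}<m), \tag{2}$$
where $f$ is an equation of $X$, in some coordinates, having no term of weighted degree less than $m$.

When $0<a_1<\dots<a_n$, the flag of a presentation is the flag of coordinate subspaces $x_i=\dots=x_n=0$. The group $P^-$ then consists, up to scalars, of the substitutions replacing each $x_i$ by an affine function of $x_1,\dots,x_i$. We call these *triangular*.

The *contact* of a line with $X$ at a point is the local intersection number. It is infinite if the line lies on $X$. Let $\mathcal C$ be the closure of the set of translates of cones over hyperplane sections of $X$.

**Lemma 2.1.** *Suppose that $X$ is nonsingular and that no line has contact $\ge2n$ with $X$. If $m=0$ in (2), then $[w]\in\mathcal C$. If $m>0$, then*
$$a_1>0,\qquad m\le(2n-1)a_1,\qquad m\le a_n .$$

*Proof.* If $m=0$, then $w=f_0$ is the limit under $\lambda$ of the cone over the section $x_n=0$. Let $m>0$, so that the origin lies on $X$. Some monomial $x_1^j$ with $j\le2n-1$ occurs in $f$, and so does some linear monomial. Both have weighted degree at least $m$. ∎

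Write $x=x_1$. By a *scroll* we mean a polynomial
$$w=\sum_{i=2}^n x_i\,q_i(x)+p(x)$$
in which the $q_i$ are linearly independent, their span $Q$ contains $1$, and $2+\max\deg q_i\le\deg p\le d$. Put $y_j=x_{n-j}$. For $n+2\le k\le d$, let $\mathcal S_k$ be the closure of the set of translates of the scrolls
$$y_0+xy_1+\dots+x^{n-2}y_{n-2}+p(x),\qquad\deg p=k .$$

**Lemma 2.2.**

1. *A projective transformation taking one scroll to another is affine, and it replaces $x$ by $\sigma x+\tau$.*
2. *Two scrolls, with data $(Q,p)$ and $(Q',p')$, are projectively equivalent if and only if some substitution $x\mapsto\sigma x+\tau$ takes $Q$ to $Q'$ and takes $p$ to a nonzero multiple $\rho p'$ modulo $Q'+xQ'$. The equivalences with given $(\sigma,\tau,\rho)$ form a coset of a vector group of dimension $2(n-1)-\dim(Q+xQ)$.*
3. *$\dim\mathcal S_k=r+k-2n$. The stabilizer of a general point of $\mathcal S_k$ has unipotent identity component, of dimension $n-2$.*

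*Proof.* (1) The form of degree $d$ attached to a scroll has multiplicity $d-1$ along the subspace $x_0=x=0$. Its affine zeros are nonsingular, because $1\in Q$. At the remaining points at infinity it has multiplicity $d-\deg p<d-1$. So the subspace $x_0=x=0$ is preserved. The hyperplane $x_0=0$ is the only one contained in the tangent cones at all points of this subspace, so it is preserved as well.

(2) By (1), an equivalence replaces $x_i$ by $\sum_{j\ge2}c_{ij}x_j+\ell_i(x)$ for $i\ge2$, with $\deg\ell_i\le1$. Comparing the terms linear in $x_2,\dots,x_n$ gives the condition on $Q$ and determines the $c_{ij}$. Comparing the remaining terms gives the condition on $p$. It determines the $\ell_i$ up to a relation with linear coefficients among the polynomials $q_i(\sigma x+\tau)$.

(3) Here $Q+xQ$ is the space of polynomials of degree less than $n$, so the vector group has dimension $n-2$. Modulo this space, $p$ has $k+1-n\ge3$ coefficients. A general $p$ can be normalized to $x^k+x^{k-2}+\cdots$, so the three-dimensional group of triples $(\sigma,\tau,\rho)$ acts with finite general stabilizer. Hence the orbits have dimension $r-(n-2)$ and depend on $k-n-2$ parameters. ∎

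These scrolls arise from lines with high contact. Let $2n-1\le k\le d$. We call a contact of order exactly $k$, of a line $\ell$ at a point $o$, *ordinary* if the partial derivatives of the equation of $X$ span the functions on $\ell$ modulo those vanishing to order $n-1$ at $o$.

Take $o$ as the origin and $\ell$ as the $x$-axis, and write
$$f=\varphi(x)+\sum_{i\ge2}x_i\varphi_i(x)+(\text{terms of degree}\ge2\text{ in }x_2,\dots,x_n). \tag{3}$$
The condition says that the $\varphi_i$ are linearly independent modulo $x^{n-1}$. After rescaling $f$ and a linear change of $x_2,\dots,x_n$, we may assume that $\varphi=x^k+\cdots$ and that the coefficient of $y_j$ is $x^j+\cdots$.

Let $\lambda_k$ give $x$ weighted degree $1$ and $y_j$ weighted degree $k-j$, with $m=k$. The products $y_iy_j$ have weighted degree greater than $k$. So $f$ has no terms below weighted degree $k$, and
$$f_k=y_0+xy_1+\dots+x^{n-2}y_{n-2}+x^k. \tag{4}$$
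By (2), *an ordinary contact of order $k$ implies $\mathcal S_k\subset B(X)$.*

**Corollary 2.3.** *Let $n\ge2$ and $d\ge2n$. If some line has contact $\ge2n$ with $X$, then the predegree of $X$ is not maximal.*

*Proof.* These hypersurfaces form an irreducible family, whose general member has an ordinary contact of order $2n$. Since $\dim\mathcal S_{2n}=r$, the claim follows from Lemma 1.1(3) and Theorem 1.3. ∎

For $n=2$ this is the drop in degree caused by hyperflexes [2], and $\mathcal S_4$ gives the orbit that splits off in [13]. For $n\ge3$ every point of $\mathcal S_{2n}$ has infinite stabilizer, so $\mathcal S_{2n}$ is a family of small orbits (compare [12, §0.3]).

### §2.2 The general hypersurface

**Theorem 2.4.** *Let $X\subset\mathbb P^n$ be a general hypersurface of degree $d\ge2n$, where $n\ge3$.*

1. *$\mathcal C$ is a component of $\partial O_X$, and $\overline O_X$ has multiplicity $1$ along it.*
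2. *$\mathcal S_{2n-1}$ is a component of $\partial O_X$. The multiplicity of $\overline O_X$ along it is the number of pairs $(o,\ell)$ such that the line $\ell$ has contact $2n-1$ with $X$ at $o$.*
3. *A general point of $\mathcal S_{2n-1}$ is not the limit of any translate of $X$ under a one-parameter subgroup.*

For plane curves, boundary components with the property in (3) occur only for singular curves [5]. In higher dimension they occur already for the general hypersurface.

*Proof.* Pairs $(o,\ell)$ with $o\in\ell$ depend on $2n-1$ parameters, so $X$ satisfies the hypotheses of Lemma 2.1. By Theorem 1.2, $\partial O_X=B(X)$.

*The cones.* We first show that a general hyperplane section $X\cap H$ is projectively equivalent to no other section $X\cap H'$. Fix $H$ and the restriction of the equation to $H$. The restriction to $H'\neq H$ can still vary in an affine space of dimension $\binom{d+n-2}{n-1}$. So an equivalence induced by a given isomorphism $H\to H'$ imposes at least $\binom{d+n-2}{n-1}-1$ conditions. This exceeds the number $n^2+n-1$ of parameters for $H'$ and the isomorphism, which proves the assertion.

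The cone over a general section has an orbit of dimension $n^2+n-1$. These orbits depend on $n$ parameters, so $\dim\mathcal C=r-1$. Hence $\mathcal C$ is a component of $\partial O_X$.

We check the hypotheses of Proposition 1.4 for a general cone. If $m>0$, Lemma 2.1 shows that the polynomial (2) has degree at most $2n-1<d$, so the hypersurface it represents contains a hyperplane. Hence $m=0$. Since the vertex of the cone is a point, $a_1=\dots=a_{n-1}=0$.

The flag is then a hyperplane, and we have just seen that only one hyperplane occurs. We have $V_-=0$, and the stabilizer of the cone is connected because its base has trivial stabilizer. This gives hypothesis (2).

Take $a_n=1$. The tangent space to the cone over $\mathcal C$ at $f_0$ lies in $\mathfrak gf_0+V_0$. The part of weight $1$ of this graded space is $x_n$ times the span of the partial derivatives of the form $f_0$. A general $f_1$ does not lie in it. This proves (1).

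*The scrolls form a component.* The triples $(X,o,\ell)$ with contact $\ge2n-1$ form an irreducible variety of the same dimension as $\mathbb PV$. It dominates $\mathbb PV$. Indeed, apply the vector fields $\partial_{y_j}$, $x\partial_{y_j}$, $\partial_x$ to
$$x^{2n-1}+\sum_{j=0}^{n-2} x^{2j}y_j$$
and restrict to the $x$-axis. The results span all polynomials of degree at most $2n-2$.

So a general $X$ has a finite, nonzero number of such pairs $(o,\ell)$. We may assume any given dense open condition at all of them, and in particular that all these contacts are ordinary. Thus $\mathcal S_{2n-1}\subset\partial O_X$, and by Lemma 2.2 it has dimension $r-1$.

A limit under a one-parameter subgroup is fixed by that subgroup. By Lemma 2.2, the stabilizer of a general point of $\mathcal S_{2n-1}$ contains no nontrivial torus. This proves (3).

*The multiplicity.* We apply Proposition 1.4 with $\lambda=\lambda_{2n-1}$.

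Suppose that a general point of $\mathcal S_{2n-1}$ is equivalent to a polynomial $w$ as in (2). It is not a cone, so $m>0$ and $\deg w\le2n-1$. The form of a scroll in $\mathcal S_{2n-1}$ has $x_0$ as its only linear factor. So the equivalence is affine and $\deg w=2n-1$. Hence $m=(2n-1)a_1$, and the top-degree part of $w$ involves only variables of weighted degree $a_1$.

If $a_2=a_1$, then $f$ vanishes to order at least $2n-1$ at the origin of the $(x_1,x_2)$-plane. That plane then contains a line with contact $\ge2n$, which is excluded. Therefore $a_2>a_1$, and
$$w=\sum_{i\ge2}x_iq_i(x)+p(x),$$
where the $q_i$ form a basis of the polynomials of degree at most $n-2$.

The $x$-axis has contact $2n-1$, and this contact is ordinary. With $\varphi_i$ as in (3), we have
$$\deg q_i\le\frac{m-a_i}{a_1}\le\operatorname{ord}\varphi_i,\qquad \sum_i\operatorname{ord}\varphi_i\le\binom{n-1}2\le\sum_i\deg q_i .$$
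All these inequalities must be equalities, and the orders of the $\varphi_i$ must be $0,1,\dots,n-2$. So the subgroup is a multiple of $\lambda_{2n-1}$, which is hypothesis (1). The vanishing orders also determine the flag from $(o,\ell)$. Hence the flags correspond bijectively to the pairs $(o,\ell)$.

For hypothesis (2), fix coordinates in which (4) holds. An element of $f_m+V_-$ is a scroll in which the coefficient of $y_j$ has degree exactly $j$. By Lemma 2.2(1), any element of $G$ taking one such scroll to another is triangular. Its diagonal part fixes $f_m$, and therefore lies in $\lambda(\mathbb C^*)$. So the pairs $(h,\eta)$ form a single orbit of the connected group $\lambda(\mathbb C^*)U^-$.

For hypothesis (3), use the normal form $w=\sum_j x^jy_j+p(x)$, with $p$ monic and without a term $x^{2n-2}$. Then $\eta_{-1}=0$. The tangent space to the cone over $\mathcal S_{2n-1}$ at $w$ consists of polynomials
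$$A\Big(\sum_j(d-1-j)x^jy_j+d\cdot p-xp'\Big)+A'\,\partial_xw+\sum_jA_jx^j+\tilde p(x),$$
where $A,A',A_j$ are affine functions and $\deg\tilde p\le2n-1$.

No such polynomial equals $x^{2n}$. In such an equality, the terms quadratic in the $y_j$ would force first $A$ and then $A'$ to be free of the $y_j$. The coefficient of $x^{n-1}y_{n-2}$ would then force $A$ to be constant. What remains has degree at most $2n-1$.

Since $x^{2n}\in V_1$, the tangent space does not contain $V_1$. For general $X$ and $w$ it therefore does not contain $f_{m+1}$, at any of the finitely many flags. Proposition 1.4 now gives (2). ∎

### §2.3 Surfaces

Let $n=3$. We use coordinates $x,y,z$, of weighted degrees $a\le b\le c$. Consider four special features that a surface may have. Each means that, in some coordinates, the listed monomials are absent from its equation.

| | Feature | Absent monomials |
|---|---|---|
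| (i) | a singular point | $1,x,y,z$ |
| (ii) | a line with contact $\ge6$ | $1,x,\dots,x^5$ |
| (iii) | a plane section with a point of multiplicity $\ge 3$ | $1,x,y,x^2,xy,y^2$ |
| (iv) | a parabolic point with an asymptotic line of contact $\ge5$ | $1,x,y,x^2,xy,x^3,x^4$ |

Counting parameters shows that a general surface of degree $d\ge5$ has none of them.

A *godron* is a parabolic point whose asymptotic line has contact $\ge4$. In suitable coordinates, $1,x,y,x^2,xy,x^3$ are then absent. Take $(a,b,c)=(1,2,4)$. On a surface without the features (i)–(iv), we may normalize the initial part at a godron to
$$f_4=z+\alpha y^2+\beta x^2y+\gamma x^4,\qquad\alpha\gamma\ne0 .$$
The number $\kappa=\beta^2/(\alpha\gamma)$ is the *modulus* of the godron.

**Theorem 2.5.**

1. *A surface of degree $d\ge5$ in $\mathbb P^3$ has maximal predegree if and only if it has none of the features (i)–(iv).*
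2. *For a general surface $X$ of degree $d\ge9$, the components of $\partial O_X$ and the multiplicities of $\overline O_X$ along them are as follows.*

| Component | Number of components | Multiplicity |
|---|---|---|
| cones over plane sections of $X$ | $1$ | $1$ |
| orbit closure of $z+xy+x^5+x^3$ | $1$ | $5d(d-4)(7d-12)$ |
| orbit closure of $z+y^2+\sqrt\kappa\,x^2y+x^4$, for each godron | $2d(d-2)(11d-24)$ | $1$ |

For example, the boundary of the orbit of a general surface of degree $9$ has $9452$ components. The orbit closure has multiplicity $11475$ along one of them and is generically nonsingular along the others.

The two polynomials in the table are Salmon's numbers of five-fold contacts and of godrons on a general surface; see [9, Chapter 11] and [15].

*Proof.* We begin with the limits at a godron. Let $\mathcal G_\kappa$ be the closure of the set of translates of $f_4+V_-$, where
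$$V_-=\langle1,x,y,x^2,xy,x^3\rangle.$$
This six-dimensional affine space is stable under the seven-dimensional group $\lambda(\mathbb C^*)U^-$. Hence $\dim\mathcal G_\kappa\le 15+6-7=14$.

The Lie algebra of $U^-$ has basis $\partial_z,\ x\partial_z,\ y\partial_z,\ \partial_y,\ x\partial_y,\ \partial_x$. These fields take $f_4$ to
$$1,\quad x,\quad y,\quad2\alpha y+\beta x^2,\quad2\alpha xy+\beta x^3,\quad2\beta xy+4\gamma x^3. \tag{5}$$
The polynomials (5) form a basis of $V_-$ exactly when $\beta(4\alpha\gamma-\beta^2)\ne0$, that is, when $\kappa\ne0,4$. In that case $\mathcal G_\kappa$ is the orbit closure of $f_4$.

In the same case, the differential of $u\mapsto(uf)_-$ at $1\in U^-$ is invertible. Indeed, it is triangular with respect to weights, with diagonal blocks given by (5). So the flag of the godron is isolated among such flags. It follows that only finitely many moduli occur on a surface without (i)–(iv), even if it has infinitely many godrons.

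**Claim 2.6.** *If $d\ge5$ and $X$ has none of the features (i)–(iv), then $B(X)$ is contained in the union of $\mathcal C$, $\mathcal S_5$, the sets $\mathcal G_\kappa$ for the godrons of $X$, and a closed set of dimension at most $13$.*

*Proof of the claim.* Let $w$ be as in (2). If $m=0$, then $[w]\in\mathcal C$. If $m>0$, then $a>0$, and the absence of the four features gives
$$m\le c,\qquad m\le5a,\qquad m\le2b,\qquad m\le\max(4a,\,a+b).$$
So no proper multiple of $z$, $x^5$ or $y^2$ occurs in $w$. The last two inequalities also give $2a+b\ge m$, with equality only if $m=4a=2b$.

Suppose that $m=4a=2b$. Then the origin is a godron, and $[w]\in\mathcal G_\kappa$. This includes the case $c>m$, where $w$ is a limit obtained by rescaling $z$.

In every other case, no multiple of $x^2y$ occurs in $w$. If $y^2$ does not occur either, then
$$w\in\langle1,x,\dots,x^5,y,xy,z\rangle.$$
A general element of this space lies in $\mathcal S_5$, so $[w]\in\mathcal S_5$.

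If $y^2$ does occur, then $m=2b$. The last inequality gives $m\le4a$, and equality has been excluded. Hence
$$w\in\langle1,x,x^2,x^3,y,xy,y^2,z\rangle.$$
A general element of this space is equivalent to $z+y^2+x^3$. This surface is fixed by a one-dimensional torus, and also by the substitutions $y\mapsto y+s$, $z\mapsto z-2sy-s^2$. Its orbit therefore has dimension at most $13$. ∎

*Proof of (1).* If $X$ has none of the four features, then $\dim B(X)\le14$ by the claim. Its predegree is maximal by Theorem 1.3.

Conversely, each feature defines an irreducible family of surfaces. By Lemma 1.1(3), it suffices to show that $\dim B(X)\ge15$ for a general member of each family. For this it is enough to find a point of $B(X)$ with finite stabilizer. If $\deg w<d$, the plane at infinity is a component of $[w]$. An infinitesimal automorphism of $[w]$ is then an affine vector field
$$\xi=A_1\partial_x+A_2\partial_y+A_3\partial_z\quad\text{with}\quad \xi w=\rho w .$$

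*Feature (i).* Put the singular point at the origin. Choose the $x$-axis to be a common zero of the quadratic and cubic parts of $f$. Then choose $y,z$ so that $xy$ is absent. Take $(a,b,c)=(1,2,3)$ and $m=4$. In general, after rescaling, $B(X)$ contains
$$w=xz+y^2+\beta x^2y+\gamma x^4+1,\qquad\beta\gamma\ne0 .$$
In the equation $\xi w=\rho w$, the terms of degree $4$ give $A_1=\rho x/4+s$. Setting $x=0$ gives $\rho=s=0$ and $A_2=s'x$. The coefficient of $x^3$ gives $s'=0$, and then $A_3=0$.

*Feature (ii).* For $d\ge6$, apply Corollary 2.3. For $d=5$ the line lies on $X$. The coefficients of $y$ and $z$ along it are binary quartics, and some nontrivial combination of them vanishes doubly at a point. So $X$ has feature (iv).

*Feature (iii).* Take $(a,b,c)=(1,1,3)$ and $m=3$. In general $B(X)$ contains
$$w=z+x^3+y^3+xy .$$
The cubic terms of $\xi w=\rho w$ give $A_1=\rho x/3+s$ and $A_2=\rho y/3+s'$. The quadratic terms give $\rho=s=s'=0$, and then $A_3=0$.

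*Feature (iv).* Take $(a,b,c)=(1,3,5)$ and $m=5$. In general $B(X)$ contains the scroll
$$w=z+x^2y+x^5+x^4 .$$
Here $Q=\langle1,x^2\rangle$ and $\dim(Q+xQ)=4$. In Lemma 2.2(2), preserving $Q$ forces $\tau=0$, and then $\sigma=\rho=1$. So the stabilizer is trivial.

*Proof of (2).* The boundary has pure dimension $14$. By Claim 2.6, its components are among $\mathcal C$, $\mathcal S_5$ and the $\mathcal G_\kappa$. Theorem 2.4 deals with the first two, and Lemma 2.2 shows that $\mathcal S_5$ is the orbit closure of $z+xy+x^5+x^3$.

A godron imposes six linear conditions on the equation, and flags depend on six parameters. So all godrons of a general surface have $\kappa\ne0,4$. For $d\ge9$, the $4$-jets of the equation at two distinct points are independent. The same count for pairs of flags then shows that distinct godrons have distinct moduli.

Consider a transformation taking one polynomial of the form $f_4+\eta$ to another, where $\beta\ne0$ in both. It preserves the plane at infinity, which is the only linear component. Comparing the terms of degrees $4$ and $3$ shows that it is triangular. Its diagonal part therefore takes one initial part to the other, so $\kappa$ is a projective invariant.

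A diagonal element fixing $f_4$ lies in $\lambda(\mathbb C^*)$. Together with (5), this shows that the stabilizer of $[f_4]$ has dimension $1$. So the godrons give distinct components $\mathcal G_\kappa$ of dimension $14$.

It remains to apply Proposition 1.4 to $\mathcal G_\kappa$. The point $[f_4]$ is not a cone, it does not lie in $\mathcal S_5$, and its orbit has dimension $14$. By the proof of Claim 2.6, every presentation of it has $m=4a=2b=c$. Its flag is that of the unique godron with modulus $\kappa$.

By the preceding two paragraphs, the pairs $(h,\eta)$ form one orbit of $\lambda(\mathbb C^*)U^-$. Finally, take $\eta=0$. The tangent space $\mathfrak gf_4$ is graded, and its part of weight $1$ has dimension at most $\dim\mathfrak g_1=2$. On the other hand,
$$V_1=\langle x^5,\ x^3y,\ xy^2,\ xz\rangle$$
has dimension $4$. So $f_5$ is not tangent when $X$ is general, and the multiplicity is $1$. ∎

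### §2.4 Concluding remarks

The same method applies in low degree. Let $X$ be a nonsingular cubic surface without Eckardt points, and let $w$ be as in (2).

- If $m=0$, then $w$ is a cone. Cubic cones form a family of dimension $12$.
- If $a=0<m$, then the $x$-axis lies on $X$. Nonsingularity gives $m\le b$, so $w$ is singular along a line. Such cubics form a family of dimension $13$.
- If $a,m>0$, then $m\le c$ and $m\le2b$. Hence $w\in\langle1,x,x^2,x^3,y,xy,x^2y,y^2,z\rangle$. By (5) with $\gamma=0$, a general element of this space is equivalent to $z+y^2+x^2y$, which is fixed by a one-dimensional torus.

By Theorem 1.3, every such $X$ has the predegree $96120$ found in [8] for the general cubic surface. The boundary of its orbit is irreducible: it is the orbit closure of $x_0^2z+x_0y^2+x^2y$. This decides exactly which cubic surfaces are limits of a general one.

In an arbitrary representation, $Z_\lambda(v)$ is the preimage in $G$ of the zero locus of a section of a vector bundle on the flag variety. This bundle has fiber $V/(V_0\oplus V_+)$, and it is generated by the sections coming from $V$. So, for general $v$, the set $Z_\lambda(v)$ is nonempty exactly when the top Chern class of the bundle is nonzero. The list of families $B(v)$ is made of can therefore be read off from Schubert calculus. To pick out the irreducible components in $\mathbb P^n$ for $n\ge4$, one must still decide which of these families have dimension $r-1$.
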